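# Local Resolution of Singularities in Every Polynomially Bounded O-minimal Structure, and Applications

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An analyst who resolves the singularities of a function usually wants explicit coordinates in which both the function and Lebesgue measure become monomials. Greenblatt's theorem [G1] supplies them when $f$ is real-analytic. A bump function at the origin is cut into finitely many pieces. On each piece, a composition of monomial maps, quasi-translations, translations and reflections turns $f$ and the Jacobian into monomials times nonvanishing functions. The length of the composition depends on $f$.

Theorems of this kind are also known over local fields of characteristic zero [G2], for quasianalytic classes [BM] [RSW] [BB], and for generalized quasianalytic classes [RS]. All of them work with a power series that determines the function.

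In this paper we show that over $\mathbf R$ no series is needed. With any prescribed finite degree of smoothness, the theorem holds for every function definable in a polynomially bounded o-minimal structure, and among o-minimal structures this condition is also necessary. Moreover, $n$ monomial maps and $n-1$ quasi-translations always suffice near the origin of $\mathbf R^n$. For real-analytic $f$ the coordinate changes can be kept real-analytic, so we obtain the theorem of [G1] with compositions of the shortest possible length.

We recall the terminology from [D]. A *structure* $\mathcal S$ is a collection of subsets of the spaces $\mathbf R^n$, called *definable*, which contains the semialgebraic sets and is closed under Boolean operations, products and projections. A function is definable if its graph is. The structure is *o-minimal* if each definable subset of $\mathbf R$ is a finite union of points and intervals. It is *polynomially bounded* if each definable function of one variable is $O(t^N)$ at infinity for some $N$. The numbers $\lambda$ for which $t^\lambda$ is definable form a field $\Lambda$.

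The basic example is the structure $\mathbf R_{an}$ of globally subanalytic sets, where $\Lambda=\mathbf Q$. Others contain all real powers [M1], or quasianalytic Denjoy–Carleman functions [RSW], or functions that are not even piecewise $C^\infty$ [LGR]. From now on $\mathcal S$ is a fixed polynomially bounded o-minimal structure.

Our application concerns integrals depending on a parameter, such as volumes of sublevel sets. For $\mathbf R_{an}$ it follows from [CLR].

**Theorem 1.1:** Let $g\ge 0$ be a bounded definable function on $[0,1]\times[-1,1]^n$, and let $I(t)=\int g(t,x)\,dx$. Either $I(t)=0$ for all small $t>0$, or there are $\lambda\in\Lambda$, $\epsilon>0$ and a nonzero polynomial $P$ of degree at most $n$ such that
$$I(t)=t^\lambda P(\log t)+O(t^{\lambda+\epsilon})\qquad (t\to0^+). \tag{1.1}$$

To state the Main Theorem, fix a degree of smoothness $r$. Either $r$ is a positive integer, or $\mathcal S=\mathbf R_{an}$ and $r=\omega$, meaning real-analytic. A function is $C^r$ on a compact set if it is the restriction of a $C^r$ function on a neighborhood. We write $E=(0,\infty)^n$ and $x=(x',x_n)$.

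**Definition:** An exponent is *admissible* if it is a nonnegative integer, or if $r$ is finite and it is an element of $\Lambda$ greater than $r$. An *invertible monomial map* is a map $z\mapsto(z^{\alpha_1},\dots,z^{\alpha_n})$ whose exponent matrix is invertible and has admissible entries.

For nonintegral $\alpha$ we read $z_i^\alpha$ as $|z_i|^\alpha$, so these maps are $C^r$ on $\mathbf R^n$. On $\bar E$ they are closed under composition.

**Definition:** A *chart* is a pair $(\Psi,\rho)$ of the following kind. The function $\rho\geq 0$ is $C^r$ on $\bar E$ (or $C^\infty$ if $r=\omega$), has compact support $K$, and satisfies $\rho(0)=1$. The map $\Psi$ is defined near $K$ by
$$\Psi=\Sigma\circ Q_1\circ M_1\circ Q_2\circ M_2\circ\dots\circ Q_n\circ M_n. \tag{1.2}$$
Here $\Sigma$ changes the signs of some coordinates. The map $M_j$ is an invertible monomial map in the first $j$ variables and fixes the others. The *quasi-translation* $Q_j$ adds to $x_j$ a definable $C^r$ function of $x_1,\dots,x_{j-1}$. We put $D=\{z\in E:\rho(z)>0\}$.

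**Definition:** A function $f$ is *normal* on a chart if, on $D$, either $f\circ\Psi=0$ or $f\circ\Psi=\pm z^aV(z)$, where $a\in\Lambda^n$ and $V$ is definable, positive and $C^r$ on $K$.

Since $D$ contains a cube $(0,\eta)^n$, a bounded normal function has $a\ge0$.

**Main Theorem:** Let $f_1,\dots,f_l$ be definable functions on $X=[-R,R]^n$. There are finitely many charts $(\Psi_i,\rho_i)$ with $\Psi_i(K_i)\subset X$ such that the following hold.

(1) Each $\Psi_i$ is a $C^r$ diffeomorphism of $D_i$ onto an open set, and on $D_i$ its Jacobian determinant is exactly a constant times a monomial.

(2) Extend $\rho_i\circ\Psi_i^{-1}$ by zero outside $\Psi_i(D_i)$. Then $\sum_i\rho_i\circ\Psi_i^{-1}=1$ on $X$, outside a definable set of dimension less than $n$.

(3) The functions $f_1,\dots,f_l$ and $x_1,\dots,x_n$ are normal on every chart. The bounded ones have admissible exponents.

(4) For each $i$, either $0\notin\Psi_i(K_i)$, or $\Psi_i(0)=0$ and $Q_1$ is the identity.

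**Corollary to the Main Theorem:** For real-analytic $f\not\equiv0$, the Main Theorem of [G1] holds with each composition consisting of one change of signs, $n$ invertible monomial maps and $n-1$ quasi-translations. The Jacobians are constant multiples of monomials, and the transformed bump functions are $C^\infty$ on $\bar E$.

The hypothesis on $\mathcal S$ cannot be dropped. An o-minimal structure that is not polynomially bounded defines the exponential [M2]. It therefore defines $e^{-1/|x|}$, which no substitution $x=\pm(\theta+z^\alpha)$ makes comparable to a monomial near $x=0$. Nor can $r=\infty$ be reached in general, as $1+|x|+|x|^{\sqrt2}$ shows. The next result says that (1.2) cannot be shortened, even if arbitrary diffeomorphisms replace the quasi-translations.

**Theorem 1.2:** Let $n\ge2$. Consider finite families of pairs $(\Psi,K)$ such that the sets $K$ are compact and their images $\Psi(K)$ cover a neighborhood of the origin. Suppose each $\Psi$ is defined near $K$ as a composition of invertible monomial maps and local diffeomorphisms, all of class $C^2$.

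a) There is a continuous semialgebraic $f\ge1$ such that, if every $f\circ\Psi$ is $C^1$ on $K$, then some $\Psi$ has at least $n$ monomial factors.

b) There is a polynomial $f$ for which the same conclusion holds if all factors are real-analytic and every $f\circ\Psi$ is, near $K$, a monomial times a nonvanishing real-analytic function.

In [G1], monomial maps separated only by reflections can be combined into one. So for the polynomial in b), some composition there must contain at least $2n-1$ maps other than reflections. The Corollary attains this number.

We now describe the antecedents. The passage from a preparation theorem to monomial coordinates follows Parusiński [P], Collins, Greenleaf and Pramanik [CGP], and Cluckers and Miller [CM]. For $r=\omega$ the preparation theorem is that of Lion and Rolin [LR]. In that case our contribution is the form (1.2) with smooth cutoffs, and its optimality.

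For general $\mathcal S$ the closest result known to us is the preparation theorem of van den Dries and Speissegger [DS]. It produces monomials up to a factor close to 1, but gives no regularity for that factor. Related first-order estimates appear in [NV]. The parametrization theorem of Yomdin and Gromov [Gr], made o-minimal by Pila and Wilkie [PW], gives $C^r$ regularity but no monomials. The Main Theorem obtains both at once, and both are used in proving (1.1).

Unlike [G1], our proof is not self-contained, since it uses [DS] and [PW]. Also, for a non-analytic $f$ in a quasianalytic class our charts are only $C^r$, whereas the longer compositions of [BM] and [RSW] stay in the class.

The idea of the proof is as follows. We apply [DS] to $f$ together with its $x_n$-derivatives. Polynomial boundedness then forces the logarithmic derivatives of the remaining factor to decay like a power away from the ends of each $x_n$-interval. A cutoff splits this factor into one piece for each end; this replaces the splitting of a Laurent series in [LR]. After a power substitution, each piece is a bounded family of $C^{r+1}$ functions of one variable. In section 2 we show that such a family becomes jointly $C^r$ after a change of the parameters alone. Section 3 deduces a preparation theorem with $C^r$ units, and section 4 turns it into charts. Theorems 1.1 and 1.2 are proved in section 5.

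## 2. First step toward the Main Theorem: a smoothing lemma for families

We freely use $C^k$ cell decomposition and definable choice [D]. We also use that a definable subset of $\mathbf R^n$ is null exactly when it has empty interior, or equivalently dimension less than $n$. In addition we need three theorems.

**(A)** [M1] As $t\to0^+$, a definable function of $t$ is either eventually zero or asymptotic to $ct^\lambda$ with $c\ne0$ and $\lambda\in\Lambda$.

**(B)** [PW, Theorem 2.3 and section 5] Let $Z_M\subset\mathbf R^d$ be a uniformly bounded definable family of $m$-dimensional sets, and let $k\ge1$. There are $N$ and $C$ such that each $Z_M$ is the union of the images of at most $N$ definable $C^k$ maps $(0,1)^m\to\mathbf R^d$ whose derivatives of order at most $k$ are bounded by $C$.

**(C)** [DS, Theorem 2.1] Let finitely many definable functions $g_i$ on $\mathbf R^n$ be given. Then $\mathbf R^n$ is a finite union of definable sets, on each of which
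$$g_i(x)=a_i(x')\,|x_n-\theta(x')|^{\lambda_i}\,U_i(x),\qquad \tfrac12<U_i<\tfrac32,\qquad x_n\ne\theta(x').$$
Here $\lambda_i\in\Lambda$, all functions are definable, and $\theta$ does not depend on $i$.

The point of the next lemma is that the variable $t$ is left alone. Controlling a derivative along a section where it is nearly largest is an idea from [Gr] and [PW]. We use several sections, so as to control all directions at once.

**Lemma 2.1:** Let $B\subset\mathbf R^m$ be bounded, open and definable. Let $H(u,t)$ be a definable $C^k$ map on $B\times(0,1)$ such that $\partial_t^jH$ is bounded for $0\le j\le k$. Then there are finitely many definable $C^k$ maps $\varphi:(0,1)^m\to B$, whose images cover $B$ up to a null set, such that all derivatives of $H(\varphi(v),t)$ of order at most $k$ are bounded.

**Proof:** We may assume $m\ge1$. Call $H$ *$\ell$-good* if $\partial_u^\alpha\partial_t^jH$ is bounded whenever $|\alpha|\le\ell$ and $|\alpha|+j\le k$. By hypothesis $H$ is $0$-good. Maps $\varphi$ on $(0,1)^m$ with bounded derivatives up to order $k$ preserve $\ell$-goodness and send null sets to null sets. So it suffices to pass from $(\ell-1)$-good to $\ell$-good, for $1\le\ell\le k$, by finitely many such maps.

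Let $G$ be a component of $\partial_t^jH$ with $j\le k-\ell$. Let $T(u,t)=d_u^\ell G(u,t)$, a symmetric $\ell$-linear form on $\mathbf R^m$. Suppose that $(\varphi(v),\tau(v))\in B\times(0,1)$ has bounded derivatives up to order $\ell$. The chain rule gives
$$d_v^\ell\big[G(\varphi,\tau)\big]=(d\varphi)^*\,T(\varphi,\tau)+O(1), \tag{2.1}$$
because every other term contains a derivative $\partial_u^\alpha\partial_t^iG$ with $|\alpha|<\ell$ and $|\alpha|+i\le\ell$.

We first show that $\sup_t|T(u,t)|<\infty$ for almost every $u$. If not, the supremum is infinite on some cube $B_0$. By definable choice there is a definable family of functions $\tau_M:B_0\to(0,1)$ with $|T(u,\tau_M(u))|\ge M$.

Apply (B) to the graphs of $u\mapsto(\tau_M(u),G(u,\tau_M(u)))$. The first components $\varphi$ of the resulting maps cover $B_0$, so one of them has $|\det d\varphi|\ge|B_0|/N$ at some point. At that point $(d\varphi)^{-1}$ and the left side of (2.1) are bounded independently of $M$. Hence so is $T(\varphi,\tau_M\circ\varphi)$, a contradiction for large $M$.

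Let $B'$ be the definable set on which these suprema are finite for all the functions $G$. Fix $u\in B'$ and $G$. Among the bases of $\operatorname{span}\{T(u,t):0<t<1\}$ that consist of forms $T(u,t)$, take one whose volume is more than half the supremum of such volumes. By Cramer's rule, every $T(u,t)$ has coefficients of size at most 2 in this basis. Definable choice thus gives finitely many definable functions $\tau_i:B'\to(0,1)$ such that
$$T(u,t)=\sum_ic_i(u,t)\,T(u,\tau_i(u)),\qquad |c_i|\le2. \tag{2.2}$$

Apply (B) to the graph over $B'$ of all the functions $\tau_i(u)$ and $G(u,\tau_i(u))$, for all $G$ together. For each resulting $\varphi$, equation (2.1) shows that $(d\varphi)^*T(\varphi,\tau_i\circ\varphi)$ is bounded. By (2.2), $(d\varphi)^*T(\varphi,t)$ is bounded uniformly in $t$. Now (2.1) with $\tau$ constant shows that $d_v^\ell[G(\varphi(v),t)]$ is bounded. Hence $H(\varphi(v),t)$ is $\ell$-good. This proves the lemma.

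## 3. Preparing the functions on bands

A *band* is a set $\{x:x'\in B,\ \xi(x')<x_n<\xi'(x')\}$, where the base $B$ and the walls $\xi,\xi'$ are definable.

Fix a nonincreasing function $\chi$ with $\chi(t)=1$ for $t\le\frac13$ and $\chi(t)+\chi(1-t)=1$. Thus $\chi(t)=0$ for $t\ge\frac23$. We take $\chi$ semialgebraic and $C^{r+1}$ when $r$ is finite, and $C^\infty$ when $r=\omega$.

**Theorem 3.1:** Let $f_1,\dots,f_l$ be definable on $X$. Up to a null set, $X$ is a finite union of bands $W$, on each of which
$$f_i=a_i(x')\,y^{\lambda_i}\,V_i(m(x)),\qquad m(x)=\big(b_1(x')y^{q_1},\dots,b_p(x')y^{q_p}\big), \tag{3.1}$$
where $y=|x_n-\theta(x')|>0$. All functions here are definable and all exponents lie in $\Lambda$. The map $m$ is bounded on $W$, and $V_i$ is positive and $C^r$ on the closure of $m(W)$.

**Proof:** For $r=\omega$ this is the Lion–Rolin theorem [LR]; see also [CM]. So let $r$ be finite and put $k=r+1$. Whenever we decompose into cells we keep only the open ones. Constants will not depend on $x$.

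*Step 1: bounds on derivatives.* Decompose $X$ so that the $f_i$ are $C^{k+1}$ on each cell. Apply (C) to all the functions $\partial_{x_n}^jf_i$ with $0\le j\le k$, extended by zero. Decompose again so that $\theta$ and the coefficients are $C^{k+1}$, and so that $x_n-\theta$ and the coefficients have constant signs. On a given cell we may ignore those $f_i$ that vanish identically. We write any one of the others as
$$f=a(x')y^\lambda U,\qquad \tfrac12<U<\tfrac32.$$
We use $(x',y)$ as coordinates and put $\delta=y\partial_y$.

After another decomposition, each $\delta^jU$ with $1\le j\le k+1$ has constant sign. Each cell then has the form $\alpha(x')<y<\beta(x')$ over an open base, with $\alpha\ge0$ and $\alpha,\beta$ of class $C^k$. By subdividing the base we may assume that one of the following holds throughout it:
$$\beta\le9\alpha,\qquad\quad 0<9\alpha<\beta,\qquad\quad \alpha=0.$$
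We call the cell *thin* in the first case and *wide* in the other two.

Let $J$ be a subinterval of $(\alpha,\beta)$ whose endpoints have ratio at most 9. By (C), each $|\partial_y^jf|$ with $0\le j\le k$ is either zero on $J$ or varies on $J$ by a bounded factor. The mean value theorem for $j$th differences therefore gives
$$\sup_J|\partial_y^jf|\le C\inf_J|\partial_y^jf|\le C'|J|^{-j}\sup_J|f|\le C''|J|^{-j}\inf_J|f|. \tag{3.2}$$

*Step 2: thin cells.* Put $t=(y-\alpha)/(\beta-\alpha)$ and
$$H(x',t)=\frac{f}{a\beta^\lambda}. \tag{3.3}$$
This function is $C^k$ and lies between two positive constants. By (3.2) with $J=(\alpha,\beta)$, its $t$-derivatives up to order $k$ are bounded.

*Step 3: wide cells.* Here every $y$ lies in an interval $J$ as above whose length is comparable to $y$. So (3.2) shows that $\delta^jU$ is bounded for $j\le k$. Put $\mu=\max(y/\beta,\alpha/y)$. We claim that for some $\epsilon>0$,
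$$|\delta^jU|\le C\mu^\epsilon\qquad(1\le j\le k). \tag{3.4}$$

By the sign conditions, $h=|\delta^jU|$ is monotone in $y$. Also $\int_\alpha^\beta h\,dy/y$ is the oscillation of $\delta^{j-1}U$, which is bounded. If $h$ is nondecreasing, it follows that $h(y)\log(\beta/y)\le C$. If $h$ is nonincreasing, then $h(y)\log(y/\alpha)\le C$, which means $h=0$ when $\alpha=0$. In both cases $h\le C/\log(1/\mu)$.

Thus the definable function $t\mapsto\sup\{h(x',y):\mu\le t\}$, where an empty supremum is read as 0, tends to 0 with $t$. By (A) it is $O(t^\epsilon)$ for some $\epsilon>0$. This proves (3.4).

Let $\gamma=\sqrt{\alpha\beta}$, and let $U_0(x')$ be the value of $U$ at $y=\gamma$, taken as a limit if $\alpha=0$. After subdividing the base, $U_0$ is $C^k$. We have $\mu=y/\beta$ for $y\ge\gamma$ and $\mu=\alpha/y$ for $y\le\gamma$. Integrating (3.4) from $\gamma$ therefore gives $|U-U_0|\le C\mu^\epsilon$.

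Choose an integer $N\ge k/\epsilon$. When $\alpha>0$, define for $0<t<1$
$$H^+(x',t)=(U-U_0)\big(1-\chi(y/\gamma)\big)\quad\text{at } y=\beta t^N,$$
$$H^-(x',t)=(U-U_0)\,\chi(y/\gamma)\quad\text{at } y=\alpha t^{-N}.$$
The first expression vanishes for $y\le\gamma/3$ and the second for $y\ge2\gamma/3$. Since $\alpha<\gamma/3$ and $\gamma<\beta$, both extend by zero to $C^k$ functions for all $0<t<1$. When $\alpha=0$, let $H^+=U-U_0$ at $y=\beta t^N$, and let $H^-=0$. In either case
$$U=U_0(x')+H^+\big(x',(y/\beta)^{1/N}\big)+H^-\big(x',(\alpha/y)^{1/N}\big). \tag{3.5}$$
On the supports of $H^\pm$ we have $\mu\le9t^N$. Hence $|(t\partial_t)^jH^\pm|\le Ct^{N\epsilon}\le Ct^k$ for $0\le j\le k$. It follows that $\partial_t^jH^\pm$ is bounded for $j\le k$.

*Step 4: smoothness in the other variables.* On a given cell, apply Lemma 2.1 to the map whose components are the functions $H$, or $H^\pm$, belonging to all the $f_i$. Each function $H(\varphi(v),t)$ so obtained has bounded derivatives up to order $r+1$ on an open cube. Its derivatives up to order $r$ therefore extend continuously to the closed cube. The usual extension by a finite linear combination of reflections, one variable at a time, gives a definable $C^r$ function $\tilde H$ near the closed cube.

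Over the image of $\varphi$, choose a definable right inverse $b(x')$ of $\varphi$. Then $H(x',t)=\tilde H(b(x'),t)$, and likewise for $H^\pm$.

On a wide cell, (3.5) now has the form required in (3.1). The components of $m$ are the functions $U_0$, the components of $b$, and $(y/\beta)^{1/N}$ and $(\alpha/y)^{1/N}$.

On a thin cell, replace $\theta$ by the wall $y=\alpha$. Then $t$ is the new $y$ times a function of $x'$, so (3.3) gives (3.1) with $m=(b,t)$.

In both cases $V_i$ is bounded below by a positive constant on $m(W)$, and hence on its closure. This completes the proof.

## 4. Subdividing the bands, completing the proof of the Main Theorem

We induct on $n$, the case $n=0$ being trivial. A chart may always be composed with $z\mapsto(z_1^N,\dots,z_n^N)$, since this map is absorbed into $M_n$ and preserves normality. In this way any finite set of nonnegative exponents can be made admissible. In particular, a bounded normal function can be made $C^r$ on $K$. We call this a *power substitution*.

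Add $x_1,\dots,x_n$ to the functions $f_i$ and apply Theorem 3.1. Extend the walls, the center $\theta$ and the coefficients $a_i,b_j$ of each band by zero outside its base. Let $\Xi$ consist of all the walls and centers together with $\pm R$. Let $\Delta$ be the set of differences of elements of $\Xi$.

Apply the Main Theorem in dimension $n-1$ to the coefficients, the elements of $\Xi$ and $\Delta$, and the differences of elements of $\Delta$. Fix one of the resulting charts $(\Psi',\rho')$, with variables $u\in D'$. We regard functions of $x'$ as functions of $u$.

Normal functions have constant sign on $D'$, so the elements of $\Xi$ are linearly ordered there. Let $\xi<\xi'$ be consecutive ones with $-R\le\xi<\xi'\le R$. The region between them is contained in, or disjoint from, each band of Theorem 3.1. It has positive measure, so it lies in one of these bands $W$.

The center of $W$ satisfies $\theta\le\xi$ or $\theta\ge\xi'$. Let $e\ge0$ be $\xi-\theta$ or $\theta-\xi'$ accordingly. Write
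$$\xi'-\xi=u^dc(u),\qquad\text{and}\qquad e=0\ \text{ or }\ e=u^{d+\kappa}c'(u),$$
where $c,c'$ are positive and $C^r$, and $d\ge0$. The function $e-(\xi'-\xi)$ has constant sign on a cube $(0,\eta)^{n-1}$, so $\kappa\ge0$ or $\kappa\le0$. After a power substitution in $u$, the functions $\xi,\xi'$ are $C^r$ and the exponents $d_i,|\kappa_i|$ are admissible.

We cover the region by the two charts given by $x'=\Psi'(u)$ and
$$x_n=\xi+u^dw\quad\text{or}\quad x_n=\xi'-u^dw,\qquad\quad \rho(u,w)=\rho'(u)\,\chi\big(w/c(u)\big). \tag{4.1}$$
Both have the form (1.2), with $M_n(u,w)=(u,u^dw)$. For the second we write $x_n=-(-\xi'+u^dw)$ and move the sign into $\Sigma$. Since $\chi(t)+\chi(1-t)=1$, the two cutoffs add up to $\rho'\circ\Psi'^{-1}$ on the region.

In these charts $y=|x_n-\theta|$ is one of
$$e+u^d(c-w),\qquad\qquad e+u^dw.$$
On the support of $\rho$ we have $c-w\ge c/3$, so the first expression is normal. The second is normal if $e=0$ or $\kappa\le0$. In the remaining case it equals $u^d(u^\kappa c'+w)$ with $\kappa\ge0$.

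In that case we make $u^\kappa c'+w$ normal by weighted blow-ups, with cutoffs in the manner of [G2]. We induct on the number of nonzero entries of $\kappa$. If $\kappa=0$ the function is positive. Otherwise choose $i$ with $\kappa_i>0$ and split
$$\rho=\rho\,\chi(w/u_i^{\kappa_i})+\rho\,\big(1-\chi(w/u_i^{\kappa_i})\big).$$

In the first piece substitute $w=u_i^{\kappa_i}\tilde w$. The new factor in the cutoff becomes $\chi(\tilde w)$. The function becomes $u_i^{\kappa_i}$ times one of the same kind, with $\kappa_i$ replaced by 0.

In the second piece substitute $(u_i,w)=(\tilde u_i\tilde w,\tilde w^{\kappa_i})$, and let $\tilde u_j=u_j$ for $j\neq i$. The new factor becomes $1-\chi(\tilde u_i^{-\kappa_i})$, which is 1 for small $\tilde u_i$ and 0 for large $\tilde u_i$. The function becomes $\tilde w^{\kappa_i}(\tilde u^\kappa c'+1)$, which is normal.

Both new cutoffs have the required smoothness, have compact support, and equal 1 at the origin. Both substitutions are absorbed into $M_n$.

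Now $y$ and the coefficients in (3.1) are normal. So the components of $m$ are normal and bounded. After a power substitution, $m\circ\Psi$ is $C^r$ on $K$, and it maps $K$ into the closure of $m(W)$. Hence $V_i\circ m\circ\Psi$ is positive and $C^r$ on $K$, and $f_i$ is normal. One more power substitution gives (3).

Summing over the regions and the base charts gives (2). The exceptional set consists of the graphs of the elements of $\Xi$ and the cylinder over the exceptional set of the base.

For (1), note that $M_n$ is a diffeomorphism of $E$ and that $u$ consists of monomials in $z$. Also $\det d\Psi=\pm\det d\Psi'(u)\det dM_n$. So (1) follows by induction.

For (4), suppose some component of $\Psi$ has exponent $a=0$. Then that component does not vanish on $K$. If there is no such component, then $\Psi(0)=0$. By (1.2) the first component is $\pm(\theta_1+z^c)$ with $c\ne0$, where $\theta_1$ is the constant added by $Q_1$. Thus $\theta_1=0$. The Main Theorem is proved.

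**Proof of the Corollary:** Take $r=\omega$ and a cube $X$ inside the domain of $f$. By (4), some neighborhood $U\subset X$ of the origin meets $\Psi_i(K_i)$ only for charts with $\Psi_i(0)=0$. Discard the other charts. Given a nonnegative $\phi\in C_c^\infty(U)$ with $\phi(0)>0$, put $\phi_i=\phi\cdot(\rho_i\circ\Psi_i^{-1})$.

Then $\phi=\sum\phi_i$ almost everywhere. On $D_i$ we have $\phi_i\circ\Psi_i=(\phi\circ\Psi_i)\rho_i$, which is smooth on $\bar E$ and positive at 0. In particular it is a quasibump function in the sense of [G1], and $0\in\operatorname{supp}\phi_i$. By (3) this support lies in one closed quadrant. The identities in (1) and (3) extend to a neighborhood of $K_i$ by analytic continuation. The intermediate domains required in [G1] are the successive images of $\{z\in D_i:\phi\circ\Psi_i(z)>0\}$ under the factors of (1.2).

## 5. The Proofs of Theorems 1.1 and 1.2

We begin with Theorem 1.1. Extend $g$ by zero to $[-1,1]^{n+1}$, and apply the Main Theorem with $r=1$ and with $t$ as the first variable. The exceptional set in (2) has null fibers for all but finitely many $t$. So for small $t>0$, $I(t)$ is the sum of the contributions of the charts.

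By the proof of (4), a chart that contributes for arbitrarily small $t>0$ has $t=z^c$ exactly, with $c\ge0$ and $c\ne0$. Its contribution is the fiber integral over $\{z^c=t\}$ of
$$z^b\,h(z)\prod_i\frac{dz_i}{z_i}.$$
Here each $b_i\in\Lambda$ is positive, and $h\ge0$ is Lipschitz and compactly supported with $h(0)>0$.

After rescaling $z$ and $t$ by constants, we may assume that $h$ is supported in the unit cube. Integrate out the variables with $c_i=0$; this preserves the properties of $h$. For the other variables put
$$s_i=-c_i\log z_i,\qquad T=-\log t,\qquad \lambda'=\min_i b_i/c_i,\qquad \mu_i=b_i/c_i-\lambda'.$$
The contribution is a positive constant times
$$t^{\lambda'-1}\int_{s\ge0,\ \sum s_i=T}e^{-\mu\cdot s}\,h\ ds. \tag{5.1}$$

Let $Z=\{i:\mu_i=0\}$, and let $R_i$ be the operation of setting $z_i=0$. The integrand is $\sum_{J\subset Z}k_J$, where
$$k_J=e^{-\mu\cdot s}\prod_{i\in J}R_i\prod_{i\in Z\setminus J}(1-R_i)\,h.$$
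The function $k_J$ depends only on $s'=(s_i)_{i\notin J}$. Since $h$ is Lipschitz, $k_J=O(e^{-2\epsilon|s'|})$ for some $\epsilon>0$, where $|s'|$ is the sum of the entries.

Hence the term $J=\emptyset$ contributes $O(e^{-\epsilon T})$ to the integral in (5.1). A term with $J\ne\emptyset$ contributes
$$\frac1{(|J|-1)!}\int_{s'\ge0,\ |s'|\le T}k_J(s')\,(T-|s'|)^{|J|-1}\,ds'.$$
Dropping the restriction $|s'|\le T$ changes this by $O(e^{-\epsilon T})$ and leaves a polynomial in $T$ of degree at most $|J|-1$. For $J=Z$ the coefficient of $T^{|Z|-1}$ is positive, because $h\ge0$ and $h(0)>0$.

So each contribution has the form (1.1), with a polynomial in $T$ of degree at most $n$ and positive leading coefficient. The leading terms of different charts cannot cancel, and Theorem 1.1 follows.

We turn to Theorem 1.2. Call a curve $\sigma(\tau)$, $\tau>0$, *full at $p$* if for some basis $v_1,\dots,v_n$ of $\mathbf R^n$,
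$$\sigma(\tau)=p+\sum_{j=1}^nv_j\tau^{n+j-1}+O(\tau^{2n}).$$
If $h$ is a $C^2$ function with $dh(p)\ne0$, Taylor's formula gives
$$h(\sigma(\tau))=c\tau^e(1+o(1)),\qquad c\ne0, \tag{5.2}$$
where $c$ and $e$ depend only on $h$, $p$ and the $v_j$.

Fix a family as in the theorem. Say that it has *depth at most $m$ at $p$* if, whenever $z\in K$ and $\Psi(z)=p$, at most $m$ factors of $\Psi$ have vanishing Jacobian at the corresponding points. Only monomial factors can be singular in this sense. By compactness, the condition is open in $p$.

**Lemma 5.1:** Suppose the depth at $p$ is at most $m$, where $m\ge1$, and $\sigma$ is full at $p$. Then the depth at $\sigma(\tau)$ is at most $m-1$ for all small $\tau>0$.

**Proof:** Suppose not. Then for some $(\Psi,K)$ there are $\tau_\nu\to0$ and $z_\nu\to z$ in $K$ with $\Psi(z_\nu)=\sigma(\tau_\nu)$, such that the same $m$ factors are singular for every $z_\nu$. These are then exactly the factors that are singular for $z$.

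Let $M$ be the leftmost of them, and write $\Psi=A\circ M\circ\Psi''$. The map $A$ has a $C^2$ local inverse $h$ near $p$, and $M(\Psi''(z_\nu))=h(\sigma(\tau_\nu))$ for large $\nu$. By (5.2) this point has no zero coordinate. Every variable occurs in some component of $M$, so $\Psi''(z_\nu)$ has no zero coordinate either. But then $M$ is nonsingular there, a contradiction. This proves the lemma.

Now define
$$\gamma_k(t)=\sum_{j=k}^nt^{n+j-1}{\bf e}_j,\qquad\Phi(t_1,\dots,t_{n-1})=\sum_{k=1}^{n-1}\gamma_k(t_k).$$
Let $Y_k$ be the set of points $\Phi(t_1,\dots,t_k,0,\dots,0)$ with $t_1,\dots,t_k>0$. Thus $Y_0=\{0\}$. The first $n-1$ components of $\Phi$ form a triangular map, so $Y_{n-1}$ is a smooth graph over an open subset of $\mathbf R^{n-1}$.

For $1\le k\le n-1$ and $p=\Phi(t_1,\dots,t_{k-1},0,\dots,0)\in Y_{k-1}$, consider the curve
$$\sigma(\tau)=\Phi(t_1+\tau^n,\dots,t_{k-1}+\tau^{n+k-2},\tau,0,\dots,0). \tag{5.3}$$
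It lies in $Y_k$. It is full at $p$, with $v_j=\gamma_j'(t_j)$ for $j<k$ and $v_j={\bf e}_j$ for $j\ge k$.

Suppose every $\Psi$ has at most $n-1$ monomial factors. By Lemma 5.1, for each $k\le n-1$ there are points of $Y_k$ arbitrarily close to the origin at which the depth is at most $n-1-k$. We derive a contradiction in each part of the theorem.

For a), let $f=1+\operatorname{dist}(x,Y_{n-1})^{1/2}$. Take $p\in Y_{n-1}$ near the origin with depth 0, and let $x_\nu\to p$ along the normal to $Y_{n-1}$. Along a subsequence, $x_\nu=\Psi(z_\nu)$ with $z_\nu\to z$ in a single $K$. The map $\Psi$ is a local diffeomorphism at $z$, and $f\circ\Psi$ is $C^1$ on $K$. Hence $|f(x_\nu)-f(p)|\le C|x_\nu-p|$, which is false.

For b), let $P$ be a nonzero polynomial with $P\circ\Phi=0$, of least degree in $x_n$. This degree is positive, so $P'=\partial P/\partial x_n$ satisfies $P'\circ\Phi\not\equiv0$. We take
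$$f=P^2+(P')^6.$$

Choose $p\in Y_{n-2}$ near the origin with depth at most 1. Let $\sigma$ be the curve (5.3) with $k=n-1$, and put $q(\tau)=P'(\sigma(\tau))$. If $n=2$, then $q=P'\circ\Phi$ is a nonzero polynomial. If $n>2$, we arrange $q\not\equiv0$ by moving $p$ slightly within $Y_{n-2}$.

Since $P\circ\sigma=0$, equation (5.2) forces $dP(p)=0$. Therefore $q=O(\tau^n)$, and the curve $\tilde\sigma=\sigma+q^2{\bf e}_n$ is full at $p$ with the same vectors $v_j$. By Taylor's formula $P(\tilde\sigma)=q^3+O(q^4)$ and $P'(\tilde\sigma)=q+O(q^2)$. Thus
$$P/(P')^3=0\ \text{ along }\sigma,\qquad\quad P/(P')^3\to1\ \text{ along }\tilde\sigma. \tag{5.4}$$

Choose $\tau_\nu\to0$ and $z_\nu\to z$ in a single $K$ with $\Psi(z_\nu)=\sigma(\tau_\nu)$. Near $z$ we have $\Psi=A\circ M\circ A'$, where $A,A'$ are local diffeomorphisms and $M$ is a monomial map, possibly the identity.

By (5.2), the coordinatewise quotient $\zeta_\nu$ of $A^{-1}\tilde\sigma(\tau_\nu)$ by $A^{-1}\sigma(\tau_\nu)$ tends to $(1,\dots,1)$. Multiply $A'(z_\nu)$ coordinatewise by $M^{-1}(\zeta_\nu)\in E$, and apply the local inverse of $A'$. This gives points $\tilde z_\nu\to z$ with $\Psi(\tilde z_\nu)=\tilde\sigma(\tau_\nu)$.

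The function $(P+i(P')^3)\circ\Psi$ divides $f\circ\Psi$. By unique factorization of convergent power series, near $z$ it is a real monomial times a nonvanishing complex-valued analytic function. Its argument modulo $\pi$ therefore has the same limit along $z_\nu$ and along $\tilde z_\nu$. This contradicts (5.4), and Theorem 1.2 is proved.

## References:

[BB] A. Belotto da Silva, E. Bierstone, *Monomialization of a quasianalytic morphism*, arXiv:1907.09502.

[BM] E. Bierstone, P. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. (N.S.) **10** (2004), 1–28.

[CGP] T. Collins, A. Greenleaf, M. Pramanik, *A multi-dimensional resolution of singularities with applications to analysis*, Amer. J. Math. **135** (2013), 1179–1252.

[CLR] G. Comte, J.-M. Lion, J.-P. Rolin, *Nature log-analytique du volume des sous-analytiques*, Illinois J. Math. **44** (2000), 884–888.

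[CM] R. Cluckers, D. J. Miller, *Lebesgue classes and preparation of real constructible functions*, J. Funct. Anal. **264** (2013), 1599–1642.

[D] L. van den Dries, *Tame topology and o-minimal structures*, London Math. Soc. Lecture Note Series **248**, Cambridge University Press, 1998.

[DS] L. van den Dries, P. Speissegger, *O-minimal preparation theorems*, in Model theory and applications, Quad. Mat. **11** (2002), 87–116.

[G1] M. Greenblatt, *An elementary coordinate-dependent local resolution of singularities and applications*, J. Funct. Anal. **255** (2008), 1957–1994; arXiv:math/0609217.

[G2] M. Greenblatt, *A constructive elementary method for local resolution of singularities*, arXiv:1207.1902.

[Gr] M. Gromov, *Entropy, homology and semialgebraic geometry*, Astérisque **145–146** (1987), 225–240.

[LGR] O. Le Gal, J.-P. Rolin, *An o-minimal structure which does not admit $C^\infty$ cellular decomposition*, Ann. Inst. Fourier **59** (2009), 543–562.

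[LR] J.-M. Lion, J.-P. Rolin, *Théorème de préparation pour les fonctions logarithmico-exponentielles*, Ann. Inst. Fourier **47** (1997), 859–884.

[M1] C. Miller, *Expansions of the real field with power functions*, Ann. Pure Appl. Logic **68** (1994), 79–94.

[M2] C. Miller, *Exponentiation is hard to avoid*, Proc. Amer. Math. Soc. **122** (1994), 257–259.

[NV] N. Nguyen, G. Valette, *Lipschitz stratifications in o-minimal structures*, Ann. Sci. Éc. Norm. Supér. (4) **49** (2016), 399–421.

[P] A. Parusiński, *On the preparation theorem for subanalytic functions*, in New developments in singularity theory (Cambridge, 2000), Kluwer, 2001, 193–215.

[PW] J. Pila, A. J. Wilkie, *The rational points of a definable set*, Duke Math. J. **133** (2006), 591–616.

[RS] J.-P. Rolin, T. Servi, *Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras*, Proc. London Math. Soc. (3) **110** (2015), 1207–1247.

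[RSW] J.-P. Rolin, P. Speissegger, A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. **16** (2003), 751–777.
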